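\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title{Nonlinear boost invariant evolution of a meson field\\ and of its bound states at large proper times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the large proper time behavior of a boost invariant scalar field from the full nonlinear Gaussian equations, with the cutoff removed. For all sufficiently dilute initial states given at a large proper time, pure or mixed, we prove that a unique solution exists for all later times and returns to the vacuum. The Bessel functions of the linearized theory acquire logarithmic phases, and the square mass acquires terms of order $1/\tau$. We compute all the coefficients. A condensate of two-meson bound states is shown to survive, even when it is kinematically allowed to annihilate into mesons.
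\end{abstract}

\paragraph*{Introduction. ---}

Mean field equations with boost invariant boundary conditions \cite{BJORKEN} are a standard description of the meson field produced in an ultrarelativistic collision \cite{COOPER,VM,LATE}. Vautherin and Matsui \cite{VM} linearized them around the vacuum. They found two families of solutions, built from Bessel functions of $\mu\tau$ and of $M\tau$. Here $\tau=\sqrt{t^2-z^2}$, $\mu$ is the meson mass and $M$ is the mass of a two-meson bound state.

The decay of these solutions does not justify the linearization. The neglected terms shift the frequencies by amounts of order $1/\tau$, which is not integrable, and they can drive parametric resonances. Such effects have been studied numerically and by approximate analytic methods \cite{COOPER,LATE,ANOM}. Rigorous work on related renormalized equations has established the existence of solutions \cite{PS,MPS} and the late time behavior of linearized problems \cite{MP,GALANDA}. Logarithmic phases have been proved for classical Klein-Gordon fields \cite{DELORT} and for Hartree-Fock equations \cite{HF}, where there is no vacuum polarization to renormalize. We know of no earlier proof of the nonlinear asymptotics for the renormalized meson field.

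In this paper we give such a proof. The model is that of \cite{VM}: one scalar field with potential $\frac12m_0^2\varphi^2+\frac{\lambda}{24}\varphi^4$, in the Gaussian approximation and at infinite cutoff. We treat all negative renormalized couplings except the one for which $M=2\mu$. For positive ones the vacuum has a tachyon. The initial state may be a statistical mixture and need not be smooth in momentum. The result is given by equations (\ref{RES1})--(\ref{GB}).

The main step is to define the mesons relative to a Gaussian which already contains the bound state. In this basis the term which would break up pairs of bound states cancels. The remainder is controlled by smoothing estimates in the manner of Kato \cite{KATO} and by inverting the linear response, as was done for Fermi gases in \cite{LS}.

\paragraph*{Mean Field Equations. ---}

Let $\mu^2+\chi=m_0^2+\frac\lambda2[\bar\varphi^2+G({\bf x},{\bf x})]$ be the square mass of the fluctuations, where $\bar\varphi$ and $G$ are the mean and the covariance of the field. The mean obeys $(\Box+\mu^2+\chi-\frac\lambda3\bar\varphi^2)\bar\varphi=0$. As in \cite{VM,LIN}, the cutoff is removed with $\lambda\to0^-$ at fixed
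\[
\frac1{\lambda_R}=\frac2\lambda+\int\frac{d^3p}{(2\pi)^3}\frac1{4(p^2+\mu^2)^{3/2}}\equiv-\kappa .
\]
The term $\lambda\bar\varphi^2/3$ then drops out, and the vacuum has $\bar\varphi=0$. We set $\mu=1$.

We label the modes by the transverse mass $m=\sqrt{1+k_\perp^2}$ and by $y=k_\eta/m$, where $k_\eta$ is conjugate to the space-time rapidity. The azimuth does not enter the equations and is averaged over. We write
\[
\gamma=\sqrt{1+y^2/\tau^2},\qquad \omega=m\gamma=\sqrt{1+p^2},\qquad p_z=my/\tau=v\omega,
\]
\[
dk=\frac{m^2\,dm\,dy}{4\pi^2},\qquad \int_p=\frac1\tau\int dk=\int\frac{d^3p}{(2\pi)^3}.
\]
A dot denotes $\partial_\tau$ at fixed $m,y$, so that $\dot\omega=-v^2\omega/\tau$. Let $f$ be a Fourier mode of $\sqrt\tau(\varphi-\bar\varphi)$ and $G_k$ its variance. The renormalized equations are
\begin{gather}
\ddot f+\Big(\omega^2+\frac1{4\tau^2}+\chi\Big)f=0,\label{MODE}\\
\kappa\chi+\bar\varphi^2+\int_p\Big[G_k-\frac1{2\omega}+\frac{\chi}{4\omega^3}\Big]=0.\label{GAP}
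\end{gather}
The condensate $f_c=\sqrt\tau\,\bar\varphi$ obeys (\ref{MODE}) with $m=1$, $y=0$.

Integrals which are not absolutely convergent are defined by imposing $m\le\Lambda$ and letting $\Lambda\to\infty$ in the sense of distributions in $\tau$. This rule is boost invariant, and the Minkowski vacuum solves (\ref{GAP}) with it. Indeed, at fixed $m$ and rapidity separation $\eta$, the vacuum and the subtraction $1/2\omega$ give $K_0(2m\tau\sinh\frac\eta2)$ and $K_0(m\tau\eta)$, whose difference vanishes with $\eta$. By a solution we mean one with $\chi$ locally square integrable.

The linear response of the vacuum at frequency $\sqrt s$ is
\begin{equation}
D(s)=\kappa-\int_p\Big[\frac1{\omega(4\omega^2-s)}-\frac1{4\omega^3}\Big]
=\kappa-\frac1{8\pi^2}\Big[1-\sqrt{\tfrac4s-1}\,\arcsin\tfrac{\sqrt s}2\Big].
\label{D}
\end{equation}
Its imaginary part vanishes only for real $s\le4$, where $D$ decreases from $+\infty$ to $D(4)=\kappa-1/8\pi^2$. It has a square root branch point at $s=4$, and $|D|$ grows like $\ln|s|$. For $\lambda_R>0$ there is a tachyonic zero. For $-8\pi^2<\lambda_R<0$ there is no zero. For $\lambda_R<-8\pi^2$ there is one zero $M^2\in(0,4)$, the bound state. We assume one of the last two cases. When the bound state exists we put
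\[
P=4\omega^2-M^2,\qquad I_j=\int_p\frac1{\omega P^j},\qquad
D_1(s)=\frac{D(s)}{s-M^2}=-\int_p\frac1{\omega P(4\omega^2-s)} .
\]
The symbols $D$ and $D_1$ also denote the corresponding retarded convolutions in $\tau$, acting on functions extended by zero before the initial time.

Any positive reference frequency $W(\tau,m,y)$ defines an annihilation operator $(2W)^{-1/2}[Wf+i(\dot f+\dot Wf/2W)]$. Let $n$ be its occupation number, symmetrized in $\pm k$, and $\sigma$ its pair amplitude. Equation (\ref{MODE}) gives
\begin{gather}
\dot\sigma+2i\Big(W+\frac V{2W}\Big)\sigma=-\frac{iV}{2W}(1+2n),\qquad \dot n=-\frac VW\im\sigma,\label{SIG}\\
V=\omega^2+\frac1{4\tau^2}+\chi-W^2+W^{1/2}\partial_\tau^2W^{-1/2}.\label{VDEF}
\end{gather}
The quantity $n(n+1)-|\sigma|^2\ge0$ is conserved and independent of $W$. In terms of $g=G_k-1/2W=(n+\re\sigma)/W$ and $Q=\im\sigma$,
\begin{equation}
\dot g=2Q-\frac{\dot W}Wg,\qquad \dot Q=-(2W^2+V)g+2Wn-\frac V{2W}.
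\label{GQ}
\end{equation}
For the condensate the annihilation operator becomes a number $a$, with
\begin{equation}
\bar\varphi=\sqrt{\frac2{\tau W_c}}\,\re a,\qquad \dot a=-iW_ca-\frac{iV_c}{2W_c}(a+\bar a).
\label{A}
\end{equation}
Then $n_c=|a|^2$ and $\sigma_c=a^2$ obey (\ref{SIG}) and (\ref{GQ}) without the inhomogeneous terms. We include the condensate in moments by writing $\av{wg}=\int_pwg+w_cg_c/\tau$, and likewise for $n$, $\sigma$ and $Q$.

The choice $W=\omega$ is the adiabatic basis (compare \cite{COOPER}) and is marked by a superscript $0$. In it $V=\chi+V_0$, where
\begin{equation}
V_0=\frac{1-6v^2+5v^4}{4\tau^2},\qquad
\int_p\frac{V_0}{\omega^3}=\frac1{4\pi^2}\int\frac{dm}m\int_{-1}^1V_0\,dv=0 .
\label{V0}
\end{equation}

Fix $0<\delta<1/4$ and $\bar n>0$, and let $\gamma_0=\gamma(\tau_0)$. We consider any Gaussian state, given at a time $\tau_0$, such that
\begin{equation}
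n^0\le\bar n,\qquad \int dk\,\gamma_0^{2\delta}\,n^0+\tau_0(\bar\varphi^2+\dot{\bar\varphi}^2)\le\epsilon^2,\qquad \tau_0\ge\epsilon^{-4}.
\label{DATA}
\end{equation}
Up to a mild weight, this says that the number of mesons per unit rapidity and transverse area is small. The constants $C$ below, and the required smallness of $\epsilon$, depend only on $\kappa$, $\delta$ and $\bar n$.

\paragraph*{Linear Estimates. ---}

On an interval $[\tau_0,T]$ we use the norms
\[
\|u\|_H^2=\int dk\,\gamma_0^{2\delta}|u|^2,\qquad
\|r\|_X^2=\int_{\tau_0}^T\tau\,(\tau/\tau_0)^{2\delta}|r|^2d\tau ,
\]
and the unweighted norms $\|\cdot\|_1$, $\|\cdot\|_2$ of the measure $dk$. The symbol $O_X(x)$ denotes a function whose $X$ norm is at most $Cx$. For $\tau'<\tau$ put $\Delta=\tau-\tau'$ and $L=\ln(\tau/\tau')$. The Schwarz inequality gives
\begin{equation}
\int_{\tau'}^\tau|r|\le C\|r\|_X\min\{\sqrt L,\ (\tau_0/\tau')^\delta\}.
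\label{L1}
\end{equation}
Fix $R>1$, with $R<2/M$ if there is a bound state. An \emph{amplitude} is a series $w=\sum_{i,j\ge0}w_{ij}(\tau)\gamma^{-i}\omega^{-j}$ with finite norm $\|w\|=\sum R^{i+j}|w_{ij}|$. Amplitudes form a Banach algebra containing $v^2$, $1/\omega$ and $\omega^2/P$. We write $\cO(x)$ for an amplitude of norm at most $Cx$, and $\|w\|_X$ for the $X$ norm of $\|w\|$.

Consider the equation
\begin{equation}
\dot u+2i\dot\theta u=F/\omega+U,\qquad \theta=\int_{\tau_0}^\tau\omega+\psi,
\label{LIN}
\end{equation}
where $F$ is an amplitude. Suppose that $\psi$ is real, vanishes as $m\to\infty$, and satisfies
\begin{equation}
{\rm Var}_m[\psi(\tau)-\psi(\tau')]\le C\beta(L+\sqrt L)
\label{PSI}
\end{equation}
for some $\beta\le1$, where ${\rm Var}_m$ is the total variation in $m$ at fixed $y$. We shall prove that
\begin{equation}
\sup_\tau\|u\|_H+\Big\|\int_p\frac{wu}\omega\Big\|_X\le C\Big(\|u(\tau_0)\|_H+\|F\|_X+\int\|U\|_H\,d\tau\Big)
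\label{EST}
\end{equation}
for $w=\cO(1)$, provided that one of $w$, $F$ has no term with $j=0$. The bound on $\|u\|_H$ needs no proviso and also holds for $\delta=0$. We shall also prove that, if $u(\tau_0)=U=0$ and $F=-ir(\tau)/2$ with $r$ real, then
\begin{equation}
\Big\|\kappa r+\int_p\Big[\frac{\re u}\omega+\frac r{4\omega^3}\Big]-Dr\Big\|_X
+\Big\|\int_p\frac{\re u}{\omega P}-D_1r\Big\|_X\le C(\beta+\tau_0^{-1/5})\|r\|_X .
\label{FLAT}
\end{equation}
It suffices to treat monomials $\gamma^{-i}\omega^{-j}$, since our constants grow polynomially in $i,j$ and the coefficients decrease geometrically.

Let $\Psi=\int_{\tau'}^\tau\gamma\ge\Delta$. One integration by parts gives, for all $l\ge0$ and $\Lambda$,
\begin{equation}
\Big|\int_1^\Lambda\frac{dm}{m^l}\,e^{-2im\Psi}\big(e^{-2i[\psi(\tau)-\psi(\tau')]}-1\big)\Big|\le C\beta\,\frac{L+\sqrt L}{\Delta}.
\label{IBP}
\end{equation}
The kernel $k_*=(1+L)(L+\sqrt L)/\Delta$ is bounded on $L^2(d\tau)$, by Schur's test with the function $\tau^{-1/2}$. Hence at fixed $y$
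\[
\int_1^\infty dm\,\Big|\int\phi(\tau)e^{2i\theta}d\tau\Big|^2\le C\int|\phi|^2d\tau .
\]
For $\psi=0$ this is Plancherel's theorem in the variable $\int\gamma\,d\tau$. In general one expands the square and uses (\ref{IBP}). Take $\phi=F_{ij}\gamma^{-1-i-j}$ and integrate over $y$, using $\int dy\,\gamma_0^{\pm2\delta}\gamma^{-2}\le C\tau(\tau/\tau_0)^{\pm2\delta}$. This gives
\[
\int dk\,\gamma_0^{\pm2\delta}\Big|\int\frac F\omega e^{2i\theta}d\tau\Big|^2\le C\int\tau(\tau/\tau_0)^{\pm2\delta}\|F\|^2d\tau .
\]
The upper sign and Duhamel's formula bound $\|u\|_H$. The lower sign gives by duality $\|\int_pw\,e^{-2i\theta}u_1/\omega\|_X\le C\|u_1\|_H$ for time independent $u_1$. With Minkowski's inequality this accounts for $u(\tau_0)$ and $U$ in (\ref{EST}).

The contribution of $F$ to $\int_pwu/\omega$ is a sum of retarded operators with kernels
\[
K(\tau,\tau')=\frac1{4\pi^2\tau}\int\frac{dy}{\gamma^{\nu}\gamma'^{\,\nu'}}\int_1^\infty\frac{dm}{m^l}\,e^{-2im\Psi}e^{-2i[\psi(\tau)-\psi(\tau')]},
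\]
where $\gamma'=\gamma(\tau')$ and $\nu,\nu'\ge1$. The norm of $K$ on $X$ is that of $(\tau/\tau')^{1/2+\delta}K$ on $L^2$. Since $\int dy/\gamma\gamma'\le C\tau'(1+L)$, dropping $\psi$ changes the latter kernel by at most $C\beta k_*$. We may therefore set $\psi=0$.

For $l\ge1$ the $m$ integral is $O(\Psi^{-1/2})$, so that $|K|\le C\Delta^{-1/2}$. It also equals $e^{-2i\Psi}/2i\Psi+O(l\Psi^{-2})$. For $\Delta\ge2$ split the $y$ integral of the leading term at $|y|=y_0=\sqrt{\tau\tau'/\Delta}\le\tau'$. For $y\ge y_0$ the derivative $\partial_y\Psi$ is increasing and at least $1/(\sqrt2y_0)$, while the prefactor is decreasing and at most $1/\Delta$. After an integration by parts in the outer region, both regions give $O(y_0/\Delta)$. Thus
\begin{equation}
|K|\le C(1+l)\,(\tau'/\tau)^{1/2}\Delta^{-3/2},\qquad\Delta\ge2 .
\label{TAIL}
\end{equation}
Because $\tau/\tau'\le1+\Delta/\tau_0$, the weighted kernel is dominated by an integrable function of $\Delta$. This proves (\ref{EST}).

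For (\ref{FLAT}) we compare $K$ with the frozen kernel obtained by replacing $\gamma'$ by $\gamma$ and $\Psi$ by $\gamma\Delta$. The frozen kernels depend only on $\Delta$, and their Laplace transforms give exactly $D$ and $D_1$. Only $l=0$ and $l\ge2$ occur. For $l=0$ the relevant $m$ integral is $(\cos2\Psi-\cos2\Lambda\Psi)/2\Psi$. For $\Delta\le\tau_0^{2/5}$ both $\gamma'/\gamma$ and $\Psi/\gamma\Delta$ are $1+O(\Delta/\tau)$.

The terms containing $\Lambda$ disappear from the difference as $\Lambda\to\infty$. Indeed, for $\Delta<\Lambda^{-2/3}$ their difference is $O(1+\Lambda\Delta)$, with integral $O(\Lambda^{-1/3})$. For larger $\Delta$ each of them gives $O(\Lambda^{-1/3})$ after an integration by parts in $\tau$ against a test function.

The remaining kernels differ by $O((1+\Delta)/\tau)$ for $\Delta\le\tau_0^{2/5}$, which contributes $O(\tau_0^{-1/5})$ to the norm. For larger $\Delta$ we bound them separately. By (\ref{TAIL}) the true kernel contributes $O(\tau_0^{-1/5})$. The frozen one is $O(\Delta^{-3/2})$, by splitting at $|y|=\tau/\sqrt\Delta$, and contributes the same amount where $\tau'\ge\tau/2$. Where $\tau'<\tau/2$ its weighted kernel is $O(\tau^{\delta-1}\tau'^{-1/2-\delta})$, with Hilbert-Schmidt norm $O(\tau_0^{-1/2})$. This proves (\ref{FLAT}).

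These estimates give local existence. The function $u=\sigma^0+V_0/4\omega^2$ obeys (\ref{LIN}) with
\[
\psi=0,\qquad F=-\frac{i\chi}2,\qquad U=\partial_\tau\frac{V_0}{4\omega^2}-i\,\frac{\chi+V_0}\omega(\sigma^0+n^0).
\]
Take $\chi$ in the unit ball of $L^2$ on an interval of length $t_1\le1$. By (\ref{EST}), (\ref{SIG}) and Gronwall's inequality, $\sigma^0\in H$, $n^0\in H$, $\int_pn^0/\omega$ and $a$ are bounded and depend on $\chi$ in a Lipschitz way. By (\ref{V0}), (\ref{EST}) and (\ref{FLAT}), equation (\ref{GAP}) reads $D\chi=\Phi(\chi)$, with $\Phi$ bounded and Lipschitz in $L^2$. As in \cite{MPS} we invert the logarithmic operator. Evaluating its symbol on the line $\im\sqrt s=1/t_1$ shows that $D^{-1}$ has norm $O(1/|\ln t_1|)$. Hence $D^{-1}\Phi$ is a contraction for small $t_1$.

The distribution $D\chi-\Phi$ lies locally in the Sobolev space of order $-1/4$, so it cannot be supported at a point. Local solutions can therefore be joined. The solution is unique and continues as long as $\int\chi^2$ stays finite.

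\paragraph*{Bound State Coordinate. ---}

We now define
\begin{equation}
\xi=-\frac1{I_2}\Big\langle\frac{g^0}P\Big\rangle,\qquad \zeta=\chi-\xi,\qquad
W=\frac\omega\rho,\qquad \rho=1-\frac{2\xi}P .
\label{XI}
\end{equation}
Equations (\ref{XI1}) and (\ref{XI2}) below show that $\ddot\xi$ is locally square integrable, so this $W$ is admissible while $\xi$ is small. Quantities without a superscript refer to it from now on. With $\ell=\dot\rho/2\rho$, the two bases are related by
\begin{equation}
\begin{gathered}
g^0=g-\frac\xi{\omega P},\qquad Q^0=Q+\ell g+\frac\ell{2W},\\
2\omega n^0=2Wn+2\ell Q+(\omega^2-W^2+\ell^2)g+\frac{(W-\omega)^2+\ell^2}{2W}.
\end{gathered}
\label{BOG}
\end{equation}
The last term of each relation is absent for the condensate. Since $D(M^2)=0$, equations (\ref{GAP}) and (\ref{XI}) become
\begin{equation}
\kappa\zeta+\av g+\int_p\frac\zeta{4\omega^3}=0,\qquad \av{g/P}=0 .
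\label{TWO}
\end{equation}
We introduce
\[
\cE=\dot\xi^2+M^2\xi^2,\qquad J=\xi^2-\av{4\omega n^0/P}/I_2,
\]
and split $\zeta=\zeta_0+\zeta_2+r$ into a slow part, a harmonic of the condensate and a remainder:
\begin{equation}
\kappa\zeta_0=-\Big\langle\frac n\omega\Big\rangle-\int_p\frac1{4\omega^3}\Big(\frac JP+\frac\cE{P^2}\Big),\qquad
\zeta_2=-\frac{\re a^2}{\tau D(4)} .
\label{ZETA}
\end{equation}
If there is no bound state we set $\xi=J=\cE=0$ and $W=\omega$. The equations of motion for $\xi$ and $J$, and the second equation (\ref{TWO}), are then omitted, and the rest of the argument is unchanged.

We use a continuity argument. Let $\beta=K_1\epsilon$, with a constant $K_1\ge1$ to be chosen, and suppose that on $[\tau_0,T]$
\begin{equation}
\|r\|_X+\sup_\tau\big(\|\sigma\|_H+|a|+\sqrt{\tau\cE}\,\big)\le\beta .
\label{BOOT}
\end{equation}
The left side is continuous in $T$. It is $O(\epsilon)$ at $T=\tau_0$: the Schwarz inequality in (\ref{XI}) and (\ref{XI1}) gives $\tau_0\cE\le C\epsilon^2$, while $|\sigma-\sigma^0|\le C\sqrt\cE\,\omega^{-2}$ and $\|\omega^{-2}\|_H\le C\sqrt{\tau_0}$ there. We shall improve (\ref{BOOT}) by a factor of two. Errors will be measured by
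\[
e=\beta\tau^{-1/2}(\tau^{-1}+|r|).
\]
Since $\tau_0^{-1/2}\le\beta^2$, both $e$ and $\tau^{-3/2}$ are $O_X(\beta^2)$.

The conservation law gives $n(n+1)\le|\sigma|^2+(1+\bar n)n^0(\tau_0)$. Therefore
\begin{equation}
\int dk\,\gamma_0^{2\delta}(n+n^2)\le C\beta^2 .
\label{NUM}
\end{equation}
From (\ref{BOG}) and $\|\omega^{-2}\|_2\le C\sqrt\tau$ we get $\|\omega g^0\|_2+\|Q^0\|_2\le C\beta$ and $\|n^0\|_1\le C\beta^2$. Hence $J$, $\zeta_0$ and $\zeta_2$ are $O(\beta^2/\tau)$. Moments of $g^0$, $Q^0$ or $Q$ with weights $O(\omega^{-2})$ are $O(\beta\tau^{-1/2})$.

We differentiate $\xi$ and $J$ using (\ref{SIG}) and (\ref{GQ}) in the adiabatic basis, first at finite $\Lambda$. The identity $4\omega^2/P=1+M^2/P$ produces the combination $\av{g^0}+\chi\int_p1/\omega P$, which tends to zero by (\ref{GAP}) and $D(M^2)=0$. The integral $\int_pV_0/\omega P$ is $O(\tau^{-2})$ by (\ref{V0}). All other integrals converge absolutely. We find
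\begin{gather}
I_2\dot\xi=-2\av{Q^0/P}+\tau^{-1}\av{w_1g^0},\label{XI1}\\
\ddot\xi+M^2\xi+3\xi^2=J-2\zeta\xi+\frac{\av{w_2Q^0}}{I_2\tau}+O(\tau^{-2}),\label{XI2}\\
\dot J=-2\zeta\dot\xi+O(\tau^{-2}+\tau^{-3/2}|\zeta|),\label{JDOT}
\end{gather}
where $w_1=(1-v^2)/P-8p_z^2/P^2$ and $w_2=(4-2v^2)/P-32p_z^2/P^2$. In particular $\ddot\xi+M^2\xi+3\xi^2-J$, $\dot J$ and $\dot\cE$ are $O(e)$.

For our choice of $W$, equation (\ref{VDEF}) reads
\[
V=V_0+\chi+\omega^2(1-\rho^{-2})+\frac{\ddot\rho}{2\rho}-\ell^2+\frac{v^2\ell}\tau .
\]
Up to errors $\omega^{-2}\cO(e)$, the last term vanishes and the three before it are
\[
-\frac{4\omega^2\xi}P-\frac{12\omega^2\xi^2}{P^2},\qquad
\frac{M^2\xi+3\xi^2-J}P+\frac{2M^2\xi^2}{P^2},\qquad -\frac{\dot\xi^2}{P^2}.
\]
Adding them, with $4\omega^2=P+M^2$, we obtain
\begin{equation}
V=r+\zeta_2+S+\omega^{-2}\cO(e),\qquad S=V_0+\zeta_0-\frac JP-\frac\cE{P^2}.
\label{KEY}
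\end{equation}
The terms linear in $\xi$ have cancelled. The quadratic ones have combined into the slowly varying quantity $\cE$, so that no term of frequency $2M$ is left.

We record three consequences. First, $V=\cO(\beta^2/\tau+|r|)$. By (\ref{SIG}) and (\ref{L1}), every mode then satisfies
\begin{equation}
1+n\le C(\tau/\tau_0)^{C\beta^2}.
\label{GROW}
\end{equation}
Second, the derivative of $\av{n/\omega}$ is $-\av{VQ/\omega W}+O(\beta^2\tau^{-2})=O(e)$, so that $\dot S=\cO(e)$. Third, the phase defined by $\dot\theta=W+V/2W$ satisfies (\ref{PSI}). Indeed
\[
\dot\psi=2\omega\xi/P+\omega^{-1}\cO(\beta/\tau+|r|),
\]
and the second term is covered by (\ref{L1}). The first contributes $O(\beta\Delta/\sqrt{\tau'})=O(\beta\sqrt L)$ when $\Delta\le1$. When $\Delta>1$ we insert $M^2\xi=-\ddot\xi+O(\beta/\tau+|r|)$ and integrate by parts. The boundary term is $O(\beta/\sqrt{\tau'})=O(\beta\sqrt L)$.

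\paragraph*{Nonlinear Estimates. ---}

The term $\zeta_2$ is in parametric resonance with the modes $p^2\lesssim1/\tau$. We isolate them with $h=1/(1+\tau p^2)$, which obeys $|\dot h|\le h/\tau$ and $p^2h=(1-h)/\tau$. Using $\gamma_0\le1+\tau p$ and rescaling $p$, we find
\begin{equation}
\|h\|_2\le C\tau^{-1/4},\qquad \|h\|_H\le C\tau^{-1/4+\delta/2},\qquad \int_ph/\omega^2\le C/\tau .
\label{H}
\end{equation}
The forced response to $S+\zeta_2$ is approximated by $q=q_0+q_2$, where
\[
q_0=-\frac S{4\omega^2},\qquad q_2=\frac{h\,[(\omega+1)a^2+(\omega-1)\bar a^2]}{8\omega D(4)},\qquad |q|\le C\beta^2h .
\]
To differentiate $q_2$ we use (\ref{A}) and the identity
\[
W\mp W_c=(\omega\mp1)\Big[1-\frac{2\xi\,(M^2+2\xi\pm4\omega)}{(P-2\xi)(P_c-2\xi)}\Big].
\]
They give
\begin{align*}
\dot q_2+2i\dot\theta q_2&=-i\zeta_2/2\omega+\omega^{-2}\cO(e)+O\big(\beta^2h\,(\tau^{-1}+|r|)\big),\\
\dot q_0+2i\dot\theta q_0&=-iS/2\omega+\omega^{-2}\cO(e).
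\end{align*}
By (\ref{SIG}) and (\ref{KEY}), the function $u=\sigma-(1+2n)q$ therefore solves (\ref{LIN}) with
\begin{equation}
F=-\frac{ir}2+\omega^{-1}\cO(e),\qquad
|U|\le Cn(|r|+e)+C\beta^2(1+n)h\,(\tau^{-1}+|r|).
\label{FU}
\end{equation}
By (\ref{GROW}) and (\ref{H}), $\|(1+n)h\|_H\le C\tau^{-1/16}$ for small $\beta$. Thus the resonant band shrinks fast enough to outweigh the growth of its modes. Together with (\ref{L1}) and (\ref{NUM}) this gives $\int\|U\|_H\le C\beta^2$. Now (\ref{EST}) yields
\begin{equation}
\|\sigma\|_H\le C(\epsilon+\beta^2+\|r\|_X),
\label{SIGB}
\end{equation}
and, for any $w=\omega^{-2}\cO(1)$,
\begin{equation}
\av{w\sigma}=O(\beta^2/\tau)+O_X(\beta).
\label{LOC}
\end{equation}

We next insert the last relation (\ref{BOG}) into the definition of $J$. Its terms in $Q$ and $g$ contribute $O_X(\beta^2)$, by (\ref{NUM}) and (\ref{LOC}). Its last term equals $(P\xi^2+\cE)/2\omega P^2+\omega^{-3}\cO(e)$. Hence
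\begin{equation}
I_2J+I_3\cE+\av{4\omega n/P}=O_X(\beta^2).
\label{JREL}
\end{equation}

To estimate $r$ we substitute $g=(n+\re\sigma)/W$ and $\sigma=u+(1+2n)q$ into the two equations (\ref{TWO}). The various terms contribute as follows.
\begin{itemize}
\item Replacing $1/W$ by $1/\omega$ costs $O_X(\beta^2)$, by (\ref{NUM}) and (\ref{LOC}).
\item The term $2nq$ gives at most $C\beta^2\tau^{-1}\|n\|_2\|h\|_2\le C\beta^3\tau^{-5/4}$. This is $O_X(\beta^2)$ because $\delta<1/4$.
\item We have $\re q_2=-\zeta_2/(4\omega^2-s)$ with $s=4-4/\tau$. Together with $\zeta_2$ and $\re a^2$, it gives $[D(s)-D(4)]\zeta_2$ in the first equation and $[D_1(s)-D_1(4)]\zeta_2$ in the second. Both are $O(\beta^2\tau^{-3/2})$.
\item The terms $\zeta_0$, $n$ and $q_0$ cancel in the first equation, by (\ref{V0}) and (\ref{ZETA}). In the second we use $M^2/P=4\omega^2/P-1$. They then give $M^{-2}$ times the left side of (\ref{JREL}), plus $O(\tau^{-2})$.
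\item The part of $u$ generated by $-ir/2$ is covered by (\ref{FLAT}). The rest of $u$ gives $O_X(\epsilon+\beta^2)$, by (\ref{EST}).
\end{itemize}
We conclude that
\begin{equation}
\|Dr\|_X+\|D_1r\|_X\le C(\epsilon+\beta^2+\epsilon^{4/5}\beta).
\label{DR}
\end{equation}

Neither operator alone controls $r$, since $D$ vanishes at $M^2$ and $D_1$ at infinity. We combine them. For a frequency $E$ with $\im E\ge0$ put
\[
\varrho=\frac{(E^2-M^2)(E+3i)}{(E+i)^3}=1+O(E^{-2}),\qquad
Y=\frac{\varrho}{D(E^2)},\qquad Y_1=\frac{1-\varrho}{D_1(E^2)} .
\]
Without a bound state take $Y=1/D$ and $Y_1=0$. In both cases $r=YDr+Y_1D_1r$. The functions $Y$ and $Y_1$ are bounded and analytic in the upper half plane, so they define retarded operators. On the real axis their derivatives are $O(1+|E^2-4|^{-1/2})$. They are therefore uniformly locally in the Sobolev space of order $\frac12+\delta$.

A function which is uniformly locally in an $L^2$ Sobolev space on the line, of order greater than $\frac12$, is a bounded multiplier of that space \cite{STRICHARTZ}. By Fourier transformation $Y$ and $Y_1$ are bounded on $L^2((1+|\tau|)^{1+2\delta}d\tau)$. Being retarded, they are bounded on $X$ uniformly in $\tau_0$ and $T$. Thus $\|r\|_X$ obeys the bound (\ref{DR}), and so does $\|\sigma\|_H$ by (\ref{SIGB}).

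It remains to control the two oscillators. From (\ref{BOG}), (\ref{LOC}) and
\[
\int_p\frac{w_2}{2\omega P}=\int_p\Big(2+p_z\frac\partial{\partial p_z}\Big)\frac1{\omega P^2}=I_2
\]
we get $\av{w_2Q^0}=-I_2\dot\xi+O(1/\tau)+O_X(\beta)$. This supplies the friction term of Bessel's equation in (\ref{XI2}). In terms of the complex variable $z=\xi-J/M^2+i\dot\xi/M$, equations (\ref{XI2}) and (\ref{JDOT}) become
\begin{align}
\dot z={}&-i\Big(M+\frac{2\zeta}M+\frac{3J}{M^3}\Big)z-\frac z{2\tau}+\Big(\frac1{2\tau}-\frac{3iJ}{M^3}\Big)\bar z\nonumber\\
&-\frac{3i}{4M}(z+\bar z)^2+\tau^{-1/2}O_X(\beta^2).\label{Z}
\end{align}
No term $\zeta\bar z$ occurs. It would have been resonant for $M=1$.

The substitution $z_1=z+(6|z|^2-3z^2+\bar z^2)/4M^2$ removes the quadratic terms. It generates the cubic terms $3i(3z-\bar z)(z+\bar z)^2/4M^3$, whose resonant part is $15i|z|^2z/4M^3$. The other terms $z^3$, $z\bar z^2$, $\bar z^3$, $\bar z/\tau$ and $J\bar z$ have frequencies $3M$, $-M$ or $-3M$. We remove them by adding constant multiples of them to $z_1$, which only produces errors $\tau^{-1/2}O_X(\beta^2)$. The resulting variable $b=\sqrt\tau\,z_1+O(\beta/\tau)$ obeys
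\begin{equation}
\dot b=-i\Big(M+\frac{2(\zeta_0+\zeta_2)}M+\frac{3J}{M^3}-\frac{15|b|^2}{4M^3\tau}\Big)b+O_X(\beta^2).
\label{B}
\end{equation}
In the same way (\ref{A}) reads $\dot a=-iW_ca-\frac i2(S_c+\zeta_2)(a+\bar a)+O_X(\beta^2)$. We remove the nonresonant terms $S_c\bar a$, $a^3/\tau$, $a\bar a^2/\tau$ and $\bar a^3/\tau$, using $\dot S_c=O(e)$. This gives a variable $a_1=a+O(\beta^3/\tau)$ with
\begin{equation}
\dot a_1=-i\Big(W_c+\frac{S_c}2-\frac{|a_1|^2}{4\tau D(4)}\Big)a_1+O_X(\beta^2).
\label{A1}
\end{equation}
Both frequencies are real. By (\ref{L1}), $|b|$ and $|a_1|$ therefore change by $O(\beta^2)$ over the whole interval.

The left side of (\ref{BOOT}) is thus at most $C(\epsilon+\beta^2+\epsilon^{4/5}\beta)$. With $K_1=4C$ and $\epsilon$ small this is less than $\beta/2$. Hence (\ref{BOOT}) holds as long as the solution exists. It bounds $\int\chi^2$ on finite intervals, so the solution is global.

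\paragraph*{Asymptotic Solutions. ---}

Constants may now depend on $\tau_0$. By (\ref{L1}), (\ref{B}) and (\ref{A1}), there are numbers $A,B\ge0$ such that $\sqrt2\,|a|=A+O(\tau^{-\delta})$ and $|b|=B+O(\tau^{-\delta})$. Also $\tau\cE=M^2B^2+O(\tau^{-\delta})$.

Take $\beta$ so small that the exponent in (\ref{GROW}) is less than $\frac14-\delta$. Apply the unweighted form of (\ref{EST}) to (\ref{FU}) on $[\tau,\infty)$. It shows that $e^{2i\theta}u$ converges in $L^2(dk)$ at the rate $\tau^{-\delta}$. The same holds for $e^{2i\theta}\sigma$, by (\ref{H}). Since $n(n+1)-|\sigma|^2$ is conserved, there is a final distribution $n_\infty$ with $\|n-n_\infty\|_1=O(\tau^{-\delta})$.

In the weights $1/\omega$ and $\omega/P$, replacing $\omega$ by $m$ costs $C\min(1,y^2/\tau^2)\le C(\gamma_0/\tau)^{2\delta}$. By (\ref{NUM}), $\tau\av{n/\omega}$ and $\tau\av{4\omega n/P}$ therefore converge, at the rate $\tau^{-\delta}$, to
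\[
\cN_1=\frac{A^2}2+\int dk\,\frac{n_\infty}m,\qquad
\cN_2=\frac{2A^2}{4-M^2}+\int dk\,\frac{4m\,n_\infty}{4m^2-M^2}.
\]
Partial fractions and $D(M^2)=0$ turn (\ref{ZETA}) into
\[
\zeta_0+\frac J{M^2}=\lambda_R\Big(\av{n/\omega}+\frac{I_2\cE}{M^2}\Big)+\frac\cE{M^4},
\]
and inverting the substitution for $z$ gives
\[
\xi=\frac{\re b}{\sqrt\tau}+\frac J{M^2}+\frac{\re b^2-3|b|^2}{2M^2\tau}+O(\tau^{-3/2}).
\]
These two formulae determine $\chi=\xi+\zeta_0+\zeta_2+r$.

To obtain the phases, write $\simeq$ for equality up to a function whose integral from $\tau$ to infinity exists and is $O(\tau^{-\delta})$. An integration by parts with (\ref{A}) gives $\zeta_2\simeq0$. From (\ref{XI2}) we have $M^2\xi\simeq J-3\xi^2$ and $2M^2\xi^2=\cE-\partial_\tau(\xi\dot\xi)+O(e)\simeq M^2B^2/\tau$. From (\ref{JREL}) we have $I_2J\simeq-(\cN_2+M^2I_3B^2)/\tau$. Finally $W_c\simeq1+2\xi/P_c+4\xi^2/P_c^2$. Inserting these relations, we find that the frequencies in (\ref{A1}) and (\ref{B}) are $\simeq1+\Gamma_A/\tau$ and $\simeq M+\Gamma_B/\tau$, with the constants given below. We have proved the following result.

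\emph{Let $\lambda_R<0$, $\lambda_R\ne-8\pi^2$, $0<\delta<1/4$ and $\bar n>0$. For $\epsilon$ small enough, every initial state satisfying (\ref{DATA}) determines a unique solution of (\ref{MODE}) and (\ref{GAP}) for all $\tau\ge\tau_0$. As $\tau\to\infty$,}
\begin{align}
\bar\varphi&=\frac A{\sqrt\tau}\cos\Theta_A+O(\tau^{-1/2-\delta}),\label{RES1}\\
\chi&=\frac{\re b}{\sqrt\tau}+\frac1\tau\Big[c-\frac{A^2}{2D(4)}\cos2\Theta_A+\frac{B^2}{2M^2}\cos2\Theta_B\Big]+\mathcal R,\label{RES2}
\end{align}
\emph{where $b=Be^{-i\Theta_B}+O(\tau^{-\delta})$ obeys (\ref{B}), and the root mean square of $\mathcal R$ over $[\tau,2\tau]$ is $O(\tau^{-1-\delta})$. The phases are}
\[
\Theta_A=\tau+\Gamma_A\ln\tau+{\rm const},\qquad\Theta_B=M\tau+\Gamma_B\ln\tau+{\rm const},
\]
\emph{and the coefficients are}
\begin{align}
c&=\lambda_R(\cN_1+I_2B^2)-\frac{B^2}{2M^2},\label{C}\\
\Gamma_A&=\frac c2-\frac{A^2}{8D(4)}-\frac{B^2}{4(4-M^2)},\label{GA}\\
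\Gamma_B&=\frac{2c}M-\frac{\cN_2+M^2I_3B^2}{M^3I_2}-\frac{3B^2}{4M^3}.\label{GB}
\end{align}
\emph{The numbers $A$ and $B$ differ by $O(\epsilon^2)$ from the initial values of $[\tau(\bar\varphi^2+\dot{\bar\varphi}^2)]^{1/2}$ and $\sqrt{\tau\cE}/M$. If there is no bound state, all terms containing $b$ or $B$ are absent.}

The constants $I_2=-D'(M^2)$ and $I_3=-D''(M^2)/2$ follow in closed form from (\ref{D}).

\paragraph*{Discussion. ---}

The two frequencies and the $\tau^{-1/2}$ envelope found in \cite{VM} hold for the nonlinear equations. The Bessel functions themselves do not give the asymptotic form in general. Every term of $\Gamma_B$ is negative when $B\ne0$, so a bound state oscillation always drifts out of phase with any combination of $J_0(M\tau)$ and $N_0(M\tau)$. The same is true of $\bar\varphi$ unless $\Gamma_A$ vanishes. Moreover the square mass, which is constant in the first family of \cite{VM}, varies whenever $A\ne0$, even at infinite cutoff and with no bound state.

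The coefficients admit two checks. For $\lambda_R\to0$ and negligible $n_\infty$, equation (\ref{GA}) gives $\Gamma_A=3\lambda_RA^2/8$, the classical phase shift for a cubic force $\lambda_R\bar\varphi^3$ \cite{DELORT}. Also, the numbers of quanta in the two condensates are $N_A=A^2/2$ and $N_B=MI_2B^2/4$, and our formulae give
\[
\frac{\partial\Gamma_A}{\partial N_B}=\frac{\partial\Gamma_B}{\partial N_A}=\frac{2\lambda_R}M-\frac4{M^3I_2(4-M^2)},
\]
as they should if both shifts derive from one interaction energy.

The survival of the bound states is not a consequence of kinematics. For $M>\mu$ two of them at rest have enough energy to turn into two mesons. Such resonances normally damp a discrete mode by the golden rule \cite{SW,CHEN}. Here one would expect $d|b|^2/d\ln\tau\propto-|b|^4$, and hence $B=0$. The cancellation in (\ref{KEY}) prevents this. For example, the pure state with no condensate and $\sigma^0=-c_1\epsilon/(P\sqrt{\tau_0})$ satisfies (\ref{DATA}) for a small constant $c_1>0$, and it has $B=c_1\epsilon+O(\epsilon^2)\ne0$.

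The cancellation has a classical origin. Without expansion and with $J$ constant, $\ddot\xi+M^2\xi+3\xi^2=J$ defines a Lam\'e potential with a single instability band. The nonexpanding mean field equations are known to be integrable \cite{GSD}, and integrability is known to produce zeros of threshold amplitudes \cite{ZEROS}. The estimates above show that the expansion, the meson gas and the condensate together change the bound state amplitude by only $O(\epsilon^2)$.

Our result concerns dilute states in the mean field approximation, which omits collisions. It does not describe the dense early stage of the expansion, nor the sigma model with a finite cutoff and a broken symmetry used by Cooper {\it et al} \cite{COOPER}. The coupling $\lambda_R=-8\pi^2$ also remains open. There $D(4)=0$, and the divergence in (\ref{RES2}) suggests a different decay law.

\begin{thebibliography}{99}
\bibitem{BJORKEN} J. D. Bjorken, Phys. Rev. D {\bf 27}, 140 (1983).
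\bibitem{COOPER} F. Cooper, Y. Kluger, E. Mottola and J. P. Paz, Phys. Rev. D {\bf 51}, 2377 (1995), hep-ph/9404357.
\bibitem{VM} D. Vautherin and T. Matsui, {\it Boost invariant quantum evolution of a meson field at large proper times}, hep-th/9609188.
\bibitem{LATE} {\it Time-evolution of a collective meson field by the use of a squeezed state}, hep-ph/0103246; {\it Amplification of quantum meson modes in the late time of chiral phase transition}, hep-ph/0411162.
\bibitem{ANOM} D. Boyanovsky, C. Destri, H. J. de Vega, R. Holman and J. Salgado, {\it Asymptotic dynamics in scalar field theory: anomalous relaxation}, hep-ph/9711384.
\bibitem{PS} N. Pinamonti and D. Siemssen, arXiv:1309.6303.
\bibitem{MPS} P. Meda, N. Pinamonti and D. Siemssen, arXiv:2007.14665.
\bibitem{MP} P. Meda and N. Pinamonti, arXiv:2201.10288.
\bibitem{GALANDA} S. Galanda, P. Meda, S. Murro, N. Pinamonti and G. Schmid, arXiv:2604.01047.
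\bibitem{DELORT} J.-M. Delort, Ann. Sci. \'Ecole Norm. Sup. {\bf 34}, 1 (2001); H. Lindblad and A. Soffer, Lett. Math. Phys. {\bf 73}, 249 (2005).
\bibitem{HF} M. Kawamoto, J. Lee, C. Yang and C. You, arXiv:2610.38676.
\bibitem{KATO} T. Kato, Math. Ann. {\bf 162}, 258 (1966).
\bibitem{LS} M. Lewin and J. Sabin, Anal. PDE {\bf 7}, 1339 (2014).
\bibitem{LIN} A. K. Kerman and C.-Y. Lin, Ann. Phys. (N.Y.) {\bf 241}, 185 (1995); see also P. M. Stevenson, Phys. Rev. D {\bf 32}, 1389 (1985).
\bibitem{STRICHARTZ} R. S. Strichartz, J. Math. Mech. {\bf 16}, 1031 (1967).
\bibitem{SW} A. Soffer and M. I. Weinstein, Invent. Math. {\bf 136}, 9 (1999).
\bibitem{CHEN} G. Chen, G. Y. Diebou, A. Kairzhan and F. Pusateri, arXiv:2610.06456.
\bibitem{GSD} G. Giachetti, A. Solfanelli and N. Defenu, arXiv:2511.08687.
\bibitem{ZEROS} M. B. Voloshin, Phys. Rev. D {\bf 47}, 2573 (1993); A. Gorsky and K. Selivanov, {\it Threshold amplitudes in field theories and integrable systems}, hep-th/9511142.
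\end{thebibliography}

\end{document}
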